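\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{{\rm I}}
\newcommand{\J}{{\rm J}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the lower bound\\ for the fifth maximal projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\lambda(m)$ for the supremum of the absolute projection constants of real $m$-dimensional normed spaces.
Der\c{e}gowska, Fickus, Foucart, and Lewandowska proved that $\lambda(5)\ge 5(11+6\sqrt5)/59$.
We derive this inequality from the definition of a projection, using one trace and one block matrix--vector product.
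We also reprove in full the two general theorems behind it.
Their bound for mutually unbiased equiangular tight frames follows from the same trace, and their infinite family of such frames comes from Kronecker powers of two reflections of $\mathbb{R}^4$.
Only elementary linear algebra is used.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider a finite-dimensional subspace $Y$ of a real Banach space $X$.
A \textit{projection} onto $Y$ is a bounded linear map $P\colon X\to Y$ fixing every vector of $Y$, and the infimum of $\|P\|$ over these maps is the \textit{relative projection constant} $\lambda(Y,X)$.
The \textit{maximal absolute} and \textit{maximal relative projection constants} are
\begin{align*}
\lambda(m)&:=\sup\{\lambda(Y,X):\ X \mbox{ a Banach space},\ Y\subset X,\ \dim Y=m\},\\
\lambda(m,n)&:=\sup\{\lambda(Y,l_\infty^{(n)}):\ Y\subset l_\infty^{(n)},\ \dim Y=m\}.
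\end{align*}
By definition $\lambda(m,n)\le\lambda(m)$, while Kadec and Snobar \cite{KS} showed that $\lambda(m)\le\sqrt m$.
The value of $\lambda(m)$ has been determined for $m=2$ in \cite{CL} and for $m=3,7,23$ in \cite{DL}.
For $m=5$, Der\c{e}gowska, Fickus, Foucart, and Lewandowska \cite{DFFL} established that
\begin{equation}
\label{Main}
\lambda(5)\ge\lambda(5,16)\ge\frac{5}{59}(11+6\sqrt5)\approx 2.06919 .
\end{equation}
They also conjectured equality (see \cite{DL2} for a recent discussion).
Our aim is a simpler proof of \eqref{Main} and of the general theorems leading to it. We do not address the conjecture.

The argument in \cite{DFFL} starts from the variational formula of Chalmers and Lewicki \cite{CLe} for $\lambda(m,n)$.
Two mutually unbiased equiangular tight frames supply a one-parameter family of candidates for this formula, and the parameter is then optimized.
The frames are recovered, by singular value decomposition, from a sign matrix subject to five conditions.
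For an infinite family of matrices, these conditions are deduced from three results of \cite{FIJK} on difference sets and quadratic forms over $\mathbb{F}_2$.

None of these steps is needed here.
The variational formula and the optimization give way to a one-line trace estimate, applied to an explicit subspace.
The frames are read off from the relation $RTR=TRT$ between two explicit matrices.

Several ingredients have a history.
The trace estimate is the easy direction of trace duality, a classical tool for projection constants (see e.g. \cite{KLL,FS,B}).
The eigenvector identity to which we apply it is, up to scaling, the second identity of \cite[Proposition~2.1]{DFFL}.
It is verified there after the bound has been proved, as evidence of optimality, and our point is that it already implies the bound.
Minimal projections onto subspaces generated by sign matrices are studied in \cite{DLL}, whose Example~4.1 concerns the sixteen vectors behind \eqref{Main}.
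We know that example only through its mention in \cite{DL2}, and we claim no priority for applying trace duality to it.
Lastly, the frames themselves are those of \cite{FIJK,DFFL}, the case $m=5$ going back to a matrix in \cite{FMJ}. What we contribute is a short derivation.

The trace estimate (Lemma~\ref{Trace}) and the general bound (Theorem~\ref{Bound}) come first, followed by the infinite family (Theorem~\ref{Family}) and by \eqref{Main} (Theorem~\ref{Five}).
A reader interested only in \eqref{Main} needs just Lemma~\ref{Trace} and the proof of Theorem~\ref{Five}, neither of which involves frames.

\section{The Lower Bound via a Trace}

Throughout, $\J_n$ is the $n\times n$ all-ones matrix, and $\sgn$ acts entrywise with $\sgn 0=0$.
The following observation is all that we need to know about projections.

\begin{lemma}
\label{Trace}
Let $S\in\mathbb{R}^{n\times n}$ have entries in $[-1,1]$ and let $D=\diag[d_1,\dots,d_n]$ with all $d_j>0$.
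If $SDy=\mu y$ for every $y$ in an $m$-dimensional subspace $Y\subset\mathbb{R}^n$, then
$$
\lambda(m,n)\ge\lambda(Y,l_\infty^{(n)})\ge\frac{m\mu}{\tr D}.
$$
\end{lemma}

\noindent
{\sc Proof.}
Any projection $P$ onto $Y$, seen as an $n\times n$ matrix, satisfies $\tr P=m$ and $SDP=\mu P$.
Its norm on $l_\infty^{(n)}$ is its largest absolute row sum, so
$$
m\mu=\tr(SDP)=\sum_{j=1}^n d_j\sum_{i=1}^n S_{ij}P_{ji}\le(\tr D)\,\|P\|,
$$
as required. \qed
\vskip .1in

We shall take for $S$ the sign pattern of a Gram matrix built from the following objects (see \cite{FM,DFFL}).

\begin{defin}
Unit vectors $v_1,\dots,v_k\in\mathbb{R}^m$, arranged as the columns of a matrix $V$, form an equiangular tight frame if $VV^\top=(k/m)\I_m$ and if $|\langle v_i,v_j\rangle|$ has the same value for all $i\ne j$.
Two such frames $V\in\mathbb{R}^{m\times k}$ and $W\in\mathbb{R}^{m\times l}$ are mutually unbiased if all entries of $W^\top V$ have the same absolute value.
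\end{defin}

As in \cite{DFFL}, we use the notation
$$
\delta_{m,k}:=\frac mk\left(1+\sqrt{\frac{(k-1)(k-m)}{m}}\right).
$$

\begin{lemma}
\label{Signs}
For $m>1$, mutually unbiased equiangular tight frames $V\in\mathbb{R}^{m\times k}$ and $W\in\mathbb{R}^{m\times l}$ satisfy $\delta_{m,k}<\sqrt m$ and
$$
\frac mk\sgn(W^\top V)\,V^\top=\sqrt m\,W^\top,
\qquad
\frac mk\sgn(V^\top V)\,V^\top=\delta_{m,k}\,V^\top .
$$
\end{lemma}

\noindent
{\sc Proof.}
Tightness gives $\sum_i\langle u,v_i\rangle^2=k/m$ for every unit vector $u$.
Taking for $u$ a column of $W$ shows that the entries of $W^\top V$ are $\pm1/\sqrt m$.
Thus $\sgn(W^\top V)=\sqrt m\,W^\top V$, and the first identity follows from $VV^\top=(k/m)\I_m$.

Now take $u=v_1$ and write $\phi:=|\langle v_1,v_2\rangle|$. We get
\begin{equation}
\label{Phi}
1+(k-1)\phi^2=\frac km,
\qquad\mbox{hence}\qquad
\delta_{m,k}=\frac mk\big(1+(k-1)\phi\big).
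\end{equation}
If $\phi>0$, the second identity follows from
$$
\sgn(V^\top V)V^\top=V^\top+\frac1\phi(V^\top V-\I_k)V^\top=\big(1+(k-1)\phi\big)V^\top .
$$
If $\phi=0$, the two outer terms are still equal, since $\sgn(V^\top V)=\I_k$.

Finally, by \eqref{Phi}, the $k$ numbers $1,\phi,\dots,\phi$ have arithmetic mean $\delta_{m,k}/m$ and quadratic mean $1/\sqrt m$.
They are not all equal because $m>1$, so $\delta_{m,k}<\sqrt m$. \qed
\vskip .1in

This yields \cite[Theorem~2.1]{DFFL}.
The assumption $m>1$ is implicit there, as the quotient below reads $0/0$ when $m=1$.

\begin{thm}
\label{Bound}
Suppose that $\mathbb{R}^m$, $m>1$, admits mutually unbiased equiangular tight frames of $k$ and $l$ vectors. Then
$$
\lambda(m,k+l)\ge\frac{m-\delta_{m,k}\delta_{m,l}}{2\sqrt m-\delta_{m,k}-\delta_{m,l}}.
$$
\end{thm}

\noindent
{\sc Proof.}
Call the frames $V$ and $W$. Lemma~\ref{Signs} applies to them in either order.
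In particular, $p:=\sqrt m-\delta_{m,l}$ and $q:=\sqrt m-\delta_{m,k}$ are positive. With
$$
U:=\begin{bmatrix}V&W\end{bmatrix},
\qquad
S:=\sgn(U^\top U),
\qquad
D:=\diag\Big[\frac pk\I_k,\ \frac ql\I_l\Big],
$$
the identities of that lemma give
$$
m\,SDU^\top
=\begin{bmatrix}(p\,\delta_{m,k}+q\sqrt m)\,V^\top\\ (p\sqrt m+q\,\delta_{m,l})\,W^\top\end{bmatrix}
=(m-\delta_{m,k}\delta_{m,l})\,U^\top .
$$
The range $Y$ of $U^\top$ has dimension $m$ and $\tr D=p+q$, so Lemma~\ref{Trace} concludes the proof. \qed

\begin{rem}
{\rm
The bound is exact for this subspace $Y$.
Indeed, $UDU^\top=\frac{p+q}{m}\I_m$, so $\frac{m}{p+q}U^\top UD$ is a projection onto $Y$.
By \eqref{Phi}, its absolute row sums are $(p\,\delta_{m,k}+q\sqrt m)/(p+q)$ and $(p\sqrt m+q\,\delta_{m,l})/(p+q)$, and both equal the bound.
}
\end{rem}

\section{Construction of the Frames from Two Reflections}

Theorem~\ref{Bound} calls for examples, and these are provided by the next result, which is \cite[Theorem~3.1]{DFFL}.
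The idea of our proof is that two reflections whose mirrors meet at $60^\circ$ satisfy $RTR=TRT$, a relation that passes to Kronecker powers.

\begin{thm}
\label{Family}
Given an integer $s\ge2$, put
$$
m=\frac{4^s-1}{3},\qquad k=2^{s-1}(2^s-1),\qquad l=2^{s-1}(2^s+1).
$$
Then $\mathbb{R}^m$ admits mutually unbiased equiangular tight frames of $k$ and $l$ vectors.
\end{thm}

\noindent
{\sc Proof.}
The reflections along the unit vectors $a=\frac12(1,1,1,1)^\top$ and $b=(0,0,0,1)^\top$ are
$$
R_1=\I_4-\tfrac12\J_4
\qquad\mbox{and}\qquad
T_1=\diag[1,1,1,-1].
$$
Since $R_1b=b-a$ and $T_1a=a-b$, both $R_1T_1R_1$ and $T_1R_1T_1$ are the reflection along $a-b$.
The symmetric matrices $R:=R_1^{\otimes s}$ and $T:=T_1^{\otimes s}$ therefore satisfy $R^2=\I$ and $RTR=TRT$, whence
\begin{equation}
\label{Braid}
R(\I\pm T)R=\I\pm TRT .
\end{equation}
Every entry of $R$ is $\pm2^{-s}$, with the plus sign on the diagonal.
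The matrix $T$ is diagonal, of size $4^s$ and trace $2^s$, so $k$ of its diagonal entries are $-1$ and the other $l$ are $+1$.
After reordering the coordinates, we have
$$
T=\begin{bmatrix}-\I_k&0\\0&\I_l\end{bmatrix},
\qquad
R=\begin{bmatrix}A&C\\C^\top&B\end{bmatrix},
\qquad
TRT=\begin{bmatrix}A&-C\\-C^\top&B\end{bmatrix}.
$$
The upper left block of \eqref{Braid} with the plus sign, and its two right blocks with the minus sign, read
$$
2CC^\top=\I_k+A,\qquad 2AC=C,\qquad 2C^\top C=\I_l-B .
$$
The first two equations give $CC^\top C=\frac34C$.
Hence $\Pi:=\frac43CC^\top$ is the orthogonal projection onto the range $E$ of $C$, and
$$
\dim E=\tr\Pi=\tfrac43\,kl\,4^{-s}=m .
$$

The two frames are the $k$ columns of $\Pi$ and the $l$ columns of $C$, normalized and viewed in $E\cong\mathbb{R}^m$.
Indeed, the formulas
\begin{equation}
\label{Gram}
\Pi^\top\Pi=\tfrac23(\I_k+A),\qquad C^\top C=\tfrac12(\I_l-B),\qquad \Pi^\top C=C
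\end{equation}
and our description of the entries of $R$ show that each system is equiangular with a common nonzero norm, and that the two are mutually unbiased.
They are tight because $\Pi\Pi^\top=\Pi$ and $CC^\top=\frac34\Pi$ are multiples of the identity on $E$. After normalization, taking traces shows that the multiples are $k/m$ and $l/m$. \qed

\begin{rem}
{\rm
Up to signs of rows and columns, $2^sR$ is the character table of $\mathbb{F}_2^{2s}$ used in \cite{FIJK,DFFL}, and $2^sC$ is the submatrix selected in \cite{DFFL}.
In that language, $RTR=TRT$ is an instance of the classical relation between a Fourier transform and multiplication by a character of second degree (see \cite{Weil}).
}
\end{rem}

\section{Epilogue: dimension five by hand}

Let us first record what Theorems~\ref{Bound} and~\ref{Family} give together.
With $N:=2^s$, formula \eqref{Gram} shows that the two frames have $\phi=1/(N+1)$ and $\phi=1/(N-1)$, respectively.
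Since $k-1=(N+1)(N-2)/2$ and $l-1=(N-1)(N+2)/2$, we obtain from \eqref{Phi} that $\delta_{m,k}=(N+1)/3$ and $\delta_{m,l}=(N-1)(N+4)/(3N)$.
Thus, for $m=(N^2-1)/3$,
$$
\lambda(m,N^2)\ge\frac{m(N-2)}{3N\sqrt m-N^2-2N+2}
=\frac{m\,(3N\sqrt m+N^2+2N-2)}{2N^3-3N+2}.
$$
This is the family of bounds in \cite[Section~4]{DFFL}, and $N=4$ gives \eqref{Main}.
In that case, however, one can skip the frames and write down the data for Lemma~\ref{Trace} directly.

\begin{thm}
\label{Five}
One has
$$
\lambda(5)\ge\lambda(5,16)\ge\frac5{59}(11+6\sqrt5).
$$
\end{thm}

\noindent
{\sc Proof.}
There are ten ways to split $\{1,\dots,6\}$ into two triples.
Let $Z\in\mathbb{R}^{6\times10}$ have one column for each splitting, equal to $+1$ on one triple and to $-1$ on the other.
Two distinct indices share a triple in exactly four splittings, so distinct rows have inner product $4-6=-2$, that is, $ZZ^\top=12\,\I_6-2\J_6$.
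Distinct columns agree in two or four positions, so their inner product is $\pm2$.
Consequently, all entries of
$$
S:=\begin{bmatrix}2\I_6-\J_6&Z\\ Z^\top&\frac12Z^\top Z-2\I_{10}\end{bmatrix}
$$
are $\pm1$. Consider the diagonal matrix and the five-dimensional subspace
$$
D:=\begin{bmatrix}(5-\sqrt5)\I_6&0\\0&4\I_{10}\end{bmatrix},
\qquad
Y:=\left\{\begin{bmatrix}6x\\ \sqrt5\,Z^\top x\end{bmatrix}:\ x\in\mathbb{R}^6,\ \J_6x=0\right\}.
$$
If $\J_6x=0$, then $ZZ^\top x=12x$, and so
$$
SD\begin{bmatrix}6x\\ \sqrt5\,Z^\top x\end{bmatrix}
=\begin{bmatrix}\big(12(5-\sqrt5)+48\sqrt5\big)\,x\\[2pt] \big(6(5-\sqrt5)+16\sqrt5\big)\,Z^\top x\end{bmatrix}
=(10+6\sqrt5)\begin{bmatrix}6x\\ \sqrt5\,Z^\top x\end{bmatrix}.
$$
Since $\tr D=70-6\sqrt5$, Lemma~\ref{Trace} gives
$$
\lambda(5,16)\ge\frac{5(10+6\sqrt5)}{70-6\sqrt5}=\frac5{59}(11+6\sqrt5),
$$
and $\lambda(5)\ge\lambda(5,16)$ holds by definition. \qed

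\end{document}
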